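# A finite model for the wheeled prop of Poisson structures and the reduction of deformation quantization to the quadratic case

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Universal constructions in Poisson geometry are sums over directed graphs. An oriented cycle in such a graph, a *wheel*, stands for a trace. Kontsevich's star product [Ko1] contains wheels, and Merkulov showed in [Me1] that on graded manifolds they cannot be avoided. He proposed to obtain quantizations from the homological algebra of three props:

– $\mathsf{Lie}^1\mathsf B$, whose representations are pairs $(\xi,\nu)$ of a quadratic homological vector field and an invariant *linear* Poisson structure;

– its minimal resolution $\mathsf{Lie}^1\mathsf B_\infty$, whose representations are arbitrary formal graded Poisson structures vanishing at the origin;

– $\mathsf{DefQ}^\hbar$, whose representations are star products.

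The plan is to quantize the pairs $(\xi,\nu)$ by hand and to lift the result along the quasi-isomorphism $\mathsf{Lie}^1\mathsf B_\infty\to\mathsf{Lie}^1\mathsf B$. The first step needs wheels, and with wheels the second step fails. The map of wheeled completions $\mathsf{Lie}^1\mathsf B^\circlearrowright_\infty\to\mathsf{Lie}^1\mathsf B^\circlearrowright$ is a quasi-isomorphism on graphs with at most one wheel, but not in general [Me1, §§4.2.2, 4.2.4]. The lift therefore lands in a larger prop of "wheeled Poisson structures". Its extra generators are adjoined one cohomological degree at a time and are not known explicitly.

We prove that a single extra generator on the other side of the map repairs this failure, in all genera at once. Let $\mathsf{Quad}^\circlearrowright$ be the dg wheeled prop generated by $\xi$, $\nu$ and a *quadratic* bivector $\pi$, with differential
$$\delta\xi=\delta\nu=0,\qquad \delta\pi=[\xi,\nu]$$
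and relations
$$[\xi,\xi]=[\nu,\nu]=[\xi,\pi]=[\nu,\pi]=[\pi,\pi]=0 .$$
A representation in a finite-dimensional dg space $(V,d)$ is a homological vector field together with an invariant Poisson bivector, both vanishing at the origin and of polynomial degree at most two. We call this a *quadratic dg Poisson structure*. The above map factors as
$$\mathsf{Lie}^1\mathsf B^\circlearrowright_\infty\ \xrightarrow{\ p\ }\ \mathsf{Quad}^\circlearrowright\ \longrightarrow\ \mathsf{Lie}^1\mathsf B^\circlearrowright ,$$
where the second arrow sets $\pi=0$.

**Main Theorem.** *The morphism $p$ is a quasi-isomorphism. Thus the wheeled prop of formal Poisson structures has a model with three generators and five relations. The analogous statement holds for the wheeled prop of strongly homotopy Lie bialgebras.*

**Corollary.** *Every universal quantization of quadratic dg Poisson structures extends to a universal quantization of all formal graded Poisson structures vanishing at the origin. The extension is unique up to gauge equivalence.*

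The generator $\pi$ cannot be omitted, by the example of [Me1] just mentioned. The theorem identifies all the extra cohomology behind wheeled Poisson structures with the cohomology of the dg ideal generated by $\pi$. It does not give a closed formula for that cohomology.

Without wheels the generators $\xi$ and $\nu$ suffice [Me2, MV, Va]. The path filtration used to prove this does not exist in the presence of wheels [Me1, §3.1].

Khoroshkin and Merkulov [KM] studied a different wheeled properad, that of homogeneous $\mathbb Z$-graded quadratic Poisson structures. They computed its deformation complex and deduced that a universal quantization is determined up to equivalence by its values on such structures. This anticipates the uniqueness part of the Corollary. Our theorem compares the props themselves.

The form of the statement is modelled on Merkulov's low-valence conjecture for Kontsevich's *undirected* graph complex; see [BW] for computations and [An] for the wheel classes. We neither use nor treat that conjecture. Here the vertices are constrained to have both an input and an output, which obstructs the usual ways of splitting them, and the conclusion excludes two of the three kinds of four-valent vertex.

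The proof enlarges the graph complex by an ordered string of special vertices. We then pair off graphs by scanning the part that can be reached from the first special vertex along directed edges. Several ingredients are standard:

- splitting an ordinary vertex off a special one comes from Kontsevich's operad of graphs [Ko2] (see also [Wi]);
- the string is a bar construction;
- the pairing is a matching in the sense of algebraic Morse theory [Sk];
- §3.4 adapts Priddy's argument for PBW bases [Pr].

The new point is a matching that stays acyclic in the presence of wheels and never forces a vertex to have three inputs or three outputs.

The ground field $\mathbb K$ has characteristic zero. A vertex has *type* $(m,n)$ if it has $m$ outgoing and $n$ incoming half-edges. Inequalities between types are componentwise.

In §2 we restate the Main Theorem in terms of graph complexes. In §3 we collect the homological tools. The proof is in §4, and the Corollary is deduced in §5.

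## §2. Wheeled props and directed graph complexes

**2.1. The props.** The prop $\mathsf{Lie}^1\mathsf B_\infty$ is freely generated by corollas $\gamma_{m,n}$ of type $(m,n)$, where $m,n\ge1$ and $m+n\ge3$. The corolla $\gamma_{m,n}$ has degree $2-m$, skew-symmetric outputs and symmetric inputs. With $\gamma=\sum\gamma_{m,n}$, the differential is
$$\delta\gamma=\tfrac12[\gamma,\gamma],$$
where the Schouten bracket joins an output of one corolla to an input of another [Me1, §2.6]. The wheeled completion is spanned by all directed graphs built from these corollas.

A vertex of one of these types is called *ordinary*, and its *weight* is $m+n-2$. The differential preserves the total weight. An ordinary vertex is *small* if its type is at most $(2,2)$. The small corollas are
$$\xi=\gamma_{1,2},\qquad \nu=\gamma_{2,1},\qquad \pi=\gamma_{2,2}.$$

Let $J$ be the span of the graphs with a vertex that is not small. Then
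$$\mathsf{Quad}^\circlearrowright=\mathsf{Lie}^1\mathsf B^\circlearrowright_\infty/(J+\delta J).$$
Indeed, modulo $J$ the only nonzero elements $\delta\gamma_{m,n}$ with $\gamma_{m,n}$ not small are those of types $(1,3)$, $(3,1)$, $(2,3)$, $(3,2)$, $(3,3)$. They are the five relations of §1.

**2.2. Graph complexes.** Our graphs are directed. They may have loops, multiple edges and wheels, and their legs are labelled edges with a free end.

We treat two sign conventions together. In the *even* one, an orientation of a graph is an ordering of its edges, legs included. In the *odd* one, it is an ordering of its ordinary vertices. A permutation acts by its sign, so a graph with an automorphism reversing the orientation is zero.

Let $W=W_\omega(m,n)$ be spanned by the connected oriented graphs of weight $\omega\ge1$ with ordinary vertices, $m$ output legs and $n$ input legs. It is finite-dimensional. The differential $\partial$ is the sum of the contractions of all edges joining two distinct vertices, with the following signs.

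- In the even case, the contracted edge is moved to the first place and deleted.
- In the odd case, one endpoint is moved to the first place and deleted, with sign $+$ if it is the head and $-$ if it is the tail. The new vertex takes the place of the other endpoint.

Up to degree shifts and sign twists of the leg labels, the even complexes are dual to the connected parts of $\mathsf{Lie}^1\mathsf B_\infty^\circlearrowright$. The odd ones are dual to the connected parts of the wheeled prop of strongly homotopy Lie bialgebras.

A graph is *small* if all its vertices are. Write $W^\circ$ for the span of the small graphs.

**2.3. Theorem.** *In both sign conventions, and for all $\omega\ge 1$ and $m,n\ge0$, every $x\in W$ with $\partial x\in W^\circ$ belongs to $W^\circ+\partial W$.*

**2.4. Deduction of the Main Theorem.** Components without vertices are inert and may be ignored. Let $G$ be the complex of all graphs, connected or not, with given legs and weight. It is a direct sum of coinvariants of tensor products of the complexes $W$. By Lemma 3.3 below, Theorem 2.3 also holds for $G$.

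Put
$$G^{\rm sm}=\{x\in G^\circ:\ \partial x\in G^\circ\}.$$
Every cycle of $G$ is then homologous to one in $G^{\rm sm}$, and every boundary lying in $G^{\rm sm}$ is the boundary of an element of $G^{\rm sm}$. So $G^{\rm sm}\to G$ is a quasi-isomorphism.

Since $G^{\rm sm}$ is the annihilator of $J+\delta J$, the dual map is $p$. The odd convention gives the same statement for Lie bialgebras. $\Box$

## §3. Tame complexes

All complexes in this section are finite-dimensional, and all subspaces are graded.

**3.1. Definition.** Let $C^\circ\subset C^+$ be subspaces of a complex $C$. They need not be subcomplexes. The triple $(C,C^\circ,C^+)$ is *tame* if
$$\partial x\in C^+\quad\Longrightarrow\quad x\in C^\circ+\partial C .$$
Thus Theorem 2.3 says that $(W,W^\circ,W^\circ)$ is tame.

**3.2. Lemma.** *Let $C=\bigoplus_r C_r$, where $r$ runs over a finite totally ordered set, and let $C^\circ$ and $C^+$ decompose accordingly. Suppose that $\partial=\partial_0+\partial'$, where $\partial_0$ preserves $r$ and $\partial'$ lowers it. If each triple $(C_r,C_r^\circ,C_r^+)$ is tame for $\partial_0$, and $\partial'C^\circ\subset C^+$, then $(C,C^\circ,C^+)$ is tame.*

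**Proof.** Let $\partial x\in C^+$, and let $x_r$ be the top component of $x$. Then $\partial_0x_r\in C_r^+$, so $x_r=c+\partial_0y$ with $c\in C_r^\circ$ and $y\in C_r$. We have
$$\partial c=\partial_0x_r+\partial'c\in C^+.$$
Hence $x-c-\partial y$ satisfies the same hypothesis as $x$ and has a lower top component. Induction on $r$ finishes the proof. $\Box$

**3.3. Lemma.** (i) *Tameness is preserved by direct sums, and by taking coinvariants under a finite group that preserves the triple.*

(ii) *If $(W,W^\circ,W^\circ)$ and $(C,C^\circ,C^+)$ are tame, then so is $(W\otimes C,\ W^\circ\otimes C^\circ,\ W^\circ\otimes C^+)$.*

**Proof.** Part (i) follows by averaging.

For (ii), let $Z$ be the cycles of $C$. By tameness we can choose $H,T^\circ\subset C^\circ$ such that $Z=\partial C\oplus H$ and $\partial$ maps $T^\circ$ isomorphically onto $\partial C\cap C^+$. Then
$$Z\cap C^+=(\partial C\cap C^+)\oplus H.$$
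Extend $T^\circ$ to a complement of $Z\cap C^+$ in $C^+$, and then to a complement $T$ of $Z$ in $C$.

Let $P$ be the projection of $C=\partial C\oplus H\oplus T$ onto $H$. Let $h$ be the inverse of $\partial:T\to\partial C$, extended by zero on $H\oplus T$. Then
$$1-P=\partial h+h\partial,\qquad h(C^+)\subset C^\circ .$$

Let $P$ and $h$ act on the second factor of $W\otimes C$. If $\partial x\in W^\circ\otimes C^+$, then
$$x=Px+\partial hx+h\partial x,\qquad h\partial x\in W^\circ\otimes C^\circ .$$
Moreover $\partial Px\in W^\circ\otimes H$. By tameness of $W$, the element $Px$ lies in $W^\circ\otimes H$ modulo boundaries. $\Box$

**3.4. Complexes of ordered partitions.** Let $A=I\sqcup O$ be a finite set whose elements are called inputs and outputs. Let $C(A)$ be spanned by the ordered partitions $(A_1|\cdots|A_N)$ of $A$ into nonempty blocks, with
$$\partial(A_1|\cdots|A_N)=\sum_{i=1}^{N-1}(-1)^i(A_1|\cdots|A_i\cup A_{i+1}|\cdots|A_N).$$
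For $a,b\in\{0,1\}$, let $C^{ab}(A)$ be the subcomplex in which $A_1$ must contain an output if $a=1$, and $A_N$ must contain an input if $b=1$. We put $C^{ab}(\varnothing)=\mathbb K$.

The *size* of a block $X$ is
$$\|X\|=\max(|X\cap I|,\ |X\cap O|).$$
The *defect* of a partition is $\sum_i(\|A_i\|-1)$. In a tensor product of such complexes, defects are added.

**3.4.1. Proposition.** *Let $C$ be a tensor product of complexes $C^{ab}(A)$, and let $F_k$ be the span of the basis elements of defect at most $k$. Then $(C,F_0,F_1)$ is tame.*

**Proof.** Call a block *positive*, *neutral* or *negative* according to the sign of $|X\cap O|-|X\cap I|$. Merging two blocks raises the defect by at most one. It raises it by exactly one unless one block is positive and the other negative. Let $\partial_1$ be the part of $\partial$ that raises the defect; it is a differential.

It suffices to show that the homology of $\partial_1$ lies in defect zero. Indeed, suppose that $\partial x\in F_1$ and that the top component $x_k$ of $x$ has defect $k\ge1$. Then $\partial_1x_k=0$, so $x_k=\partial_1y$ with $y$ of defect $k-1$, and $x-\partial y\in F_{k-1}$. Repeating this brings $x$ into $F_0$. By the Künneth formula, we may assume that $C=C^{ab}(A)$.

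*Spelling a partition.* Order $I$ and $O$. A *letter* is a block of size one. The *left spelling* of a block $X$ is the word of $\|X\|$ letters whose $j$-th letter consists of the $j$-th smallest input and the $j$-th smallest output of $X$, whenever these exist. The *right spelling* is the reversed word.

Order the letters lexicographically by (input, output), counting a missing element as $+\infty$. The left spelling of $X$ is then the lexicographically least way of writing $X$ as a word. A word is a left spelling if and only if each pair of consecutive letters is one.

Given a partition, let $A_j$ be the last negative block that precedes all positive blocks, with $j=0$ if there is none. Spell $A_1,\dots,A_j$ from the left and the remaining blocks from the right. Concatenating gives a pair of words $(w_L,w_R)$.

*The filtration.* Each term of $\partial_1$ has one of two effects.

- It merges $A_j$ with a neutral successor, and $w_L$ gets longer.
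- It keeps the lengths of both words. It then either leaves both words unchanged, or lexicographically decreases $w_L$ or the reverse of $w_R$.

This gives a finite filtration whose graded pieces are indexed by the pairs $(w_L,w_R)$.

*The graded pieces.* Call a gap between consecutive letters of $w_L$ *soft* if these two letters form a left spelling. Define soft gaps of $w_R$ in the same way, using right spellings. Any partition with the given pair of words is obtained by merging letters across some set of soft gaps.

Conversely, every set of soft gaps gives such a partition. To see this, note that $w_L$ has no letter consisting of an output alone, and that it ends with an input alone if it is nonempty. In $w_R$, the first letter with only one element, if there is one, is an output. So the division between left and right spellings is always recovered correctly.

The same description shows that the first block contains an output if and only if the first letter does. Likewise the last block contains an input if and only if the last letter does. So the conditions defining $C^{ab}$ depend only on $(w_L,w_R)$.

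Each graded piece is therefore a tensor product of acyclic two-term complexes, one for each soft gap. If there is no soft gap, it is spanned by a single partition of defect zero. $\Box$

## §4. Graph complexes with a string of special vertices

Theorem 2.3 is proved by induction on the weight. Let $\mathcal H(\omega)$ be the assertion that it holds for all complexes of weight at most $\omega$ that have at least one leg. The assertion $\mathcal H(0)$ is empty.

Throughout §§4.1–4.6 we fix a set $S$ of legs and an integer $\Omega\ge2$, and **we assume $\mathcal H(\Omega-2)$**.

**4.1. String graphs.** A *string graph* has legs $S$, some ordinary vertices, and an ordered list of *special* vertices $x_1,\dots,x_N$ with $N\ge1$. We require that:

- each special vertex has at least one half-edge;
- the *root* $x_1$ has an outgoing half-edge;
- each connected component contains a special vertex;
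- the weight of the ordinary vertices plus the number of half-edges at special vertices equals $\Omega$.

Orientations are as in §2.2. Let $B$ be the span of the string graphs, with differential
$$\partial=(-1)^{N-1}\partial_c+\sum_{i=1}^{N-1}(-1)^i\mu_i .$$
Here $\mu_i$ merges $x_i$ and $x_{i+1}$. The operator $\partial_c$ contracts the edges that join two distinct vertices, at least one of them ordinary. A special endpoint absorbs an ordinary one, and in the odd sign rule we always delete an ordinary endpoint.

As for the operad of graphs, $\partial_c^2=0$. Since $\partial_c$ commutes with the $\mu_i$, we get $\partial^2=0$. We call the individual terms of $\partial\Gamma$ the *faces* of $\Gamma$.

Let $B'\subset B$ be the subcomplex of graphs with at least two half-edges at special vertices. When $S=\varnothing$, we also use the subcomplexes
$$M\subset\widehat B\subset B .$$
In $\widehat B$ the last special vertex has an incoming half-edge. In $M$ we have, in addition, $N=1$.

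The special vertices form an ordered partition of their half-edges, so a string graph has a defect. A special vertex is *small* if its type is at most $(1,1)$.

For any of these complexes $K$, and for $K=\widehat B/M$, we define two subspaces:

- $K^\circ$ is spanned by the small graphs, that is, those in which all vertices of both kinds are small;
- $K^\sharp$ is spanned by the graphs whose ordinary vertices are small and whose defect is at most one.

Merging two small special vertices gives a special vertex of type at most $(2,2)$. So does contracting an edge between a small special vertex and a small ordinary one. Hence:

$$\text{a face of a small graph that creates a special vertex lies in }K^\sharp. \tag{1}$$

**4.2. Lemma.** *For $K=B'$ and for $K=\widehat B$, the triple $(K,K^\circ,K^\sharp)$ is tame.*

**Proof.** Apply Lemma 3.2, with $r$ the weight of the ordinary vertices. The part $\partial'$ contracts edges between special and ordinary vertices. By (1), it maps $K^\circ$ to $K^\sharp$.

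Turn the half-edges at special vertices into legs labelled by a set $A$. This identifies a graded piece with a sum of complexes
$$\bigl(\mathcal W(A)\otimes C^{1b}(A)\bigr)_{\operatorname{Aut}A},$$
where $b=0$ for $B'$ and $b=1$ for $\widehat B$. Here $\operatorname{Aut}A$ permutes inputs and outputs separately.

The complex $\mathcal W(A)$ is a sum of tensor products of bare edges and of complexes $W$ that have legs. Since $|A|\ge2$, their weights are at most $\Omega-2$. The graded pieces are therefore tame by $\mathcal H(\Omega-2)$, Proposition 3.4.1 and Lemma 3.3. $\Box$

**4.3. The matching.** In §§4.3–4.6, $K$ denotes either $B$ or $\widehat B/M$.

A vertex is *reached* if there is a directed path to it from the root. A string graph is *linear* if its reached vertices form a directed path
$$x_1=p_0\to p_1\to\cdots\to p_k$$
and no other edge or leg leaves any of them. In that case $p_k$ is special and differs from the root. The *exit* $e$ of a linear graph is the reached special vertex with the largest index. Thus $e\ne x_1$.

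The following procedure declares every graph *lower*, *upper* or *settled*. For a lower graph it also names a *pivot* and constructs a *partner*.

**Step 1 (forward scan).** Start at $x=x_1$. If the graph is linear and $x=e$, go to Step 2.

Otherwise let $E(x)$ be the set of half-edges at $x$, omitting the one by which the scan arrived. This set contains an outgoing half-edge. In a linear graph this holds because $x$ precedes $e$ on the path. In a nonlinear graph it holds because the path already traversed would otherwise make the graph linear.

- If $|E(x)|\ge2$, the graph is lower with pivot $x$. Its partner is obtained by moving $E(x)$ to a new ordinary vertex $w$ and adding an edge $x\to w$.
- If $|E(x)|=1$, follow the outgoing edge. If it leads to an ordinary vertex, the graph is upper. If it is a leg, the graph is settled. If it leads to a special vertex, repeat Step 1 there.

The scan never returns to a vertex, because the vertices it has left have no unused half-edges.

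**Step 2 (backward scan).** Start at $x=p_k$. If $x=e$, go to Step 3. Otherwise:

- If $x$ has at least two incoming half-edges, the graph is lower with pivot $x$. Its partner is obtained by moving all of them to a new ordinary vertex $w$ and adding an edge $w\to x$.
- If $x$ has only one, follow that edge backwards along the path. If it comes from an ordinary vertex, the graph is upper. If it comes from a special vertex, repeat Step 2 there.

**Step 3 (the exit).** At this point all vertices of the path are special.

- If $e$ has at least two incoming half-edges, the graph is lower with pivot $e$. Its partner is obtained by moving those incoming half-edges that are not on the path to a new special vertex, inserted in the list immediately after $e$.
- If $e$ has only one, the graph is upper when the successor of $e$ in the list exists and has no outgoing half-edge. Otherwise it is settled.

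Taking partners is a bijection from lower graphs to upper graphs. The inverse contracts the edge followed last in Step 1 or 2, or merges $e$ with its successor in Step 3. We call this face of an upper graph its *principal face*.

The construction preserves linearity and nonlinearity. It also preserves the conditions defining $\widehat B/M$, since there the root is not the last special vertex, and the vertex inserted in Step 3 has an incoming half-edge. It is canonical, so a lower graph and its partner have the same automorphisms, acting in the same way on orientations. Thus one of them is zero if and only if the other is.

We record two consequences of the definition.

(a) In a graph that is not lower, the root is univalent.

(b) In a settled graph, the reached vertices form a whole connected component. It is a directed path of small special vertices, which ends at a special vertex in the linear case and in a leg otherwise.

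**4.4. The rank.** The *rank* of a string graph is the tuple $(r_1,\dots,r_7)$, ordered lexicographically, where:

- $r_1$ is the weight of the unreached ordinary vertices;
- $r_2$ is the number of reached ordinary vertices minus the number of outgoing half-edges at all reached vertices;
- $r_3$ is the number of reached special vertices;
- $r_4$ is $0$ for a linear graph and $1$ otherwise;
- $r_5$ is the number of half-edges at unreached special vertices, where in a linear graph the vertices after the exit in the list are not counted;
- $-r_6$ is the number of special vertices visited in Step 1 plus the number visited in Step 2;
- $r_7$ is $0$ for a settled graph and $1$ otherwise.

A lower graph and its partner have the same rank.

**4.4.1. Lemma.** *No face has larger rank than the original graph. Moreover:*

(i) *among the faces of an upper graph that have the same rank, all are upper except the principal one;*

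(ii) *the faces of a settled graph that have the same rank are exactly those joining two unreached vertices of the same kind, both ordinary or both special.*

**Proof.** Let the face join the vertices $u$ and $v$, by contraction or by merging. There are three cases.

*Neither vertex is reached.* If one is ordinary and the other special, $r_1$ drops. Otherwise the reached part and both scans are unaffected, and $r_1,\dots,r_6$ are unchanged.

The status of the graph can then change only if the successor of the exit acquires its first outgoing half-edge. This can turn an upper graph into a settled one, which lowers $r_7$. No other change of status is possible.

*Only $v$ is reached.* No vertex ceases to be reached, so $r_1$ does not increase. Suppose that it stays the same. Then $u$ is special and no ordinary vertex becomes reached. If $u$ has $o\ge1$ outgoing half-edges, $r_2$ drops by at least $o$.

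If $u$ has none, the face is a merging that only adds incoming half-edges to $v$. Then $r_1,\dots,r_4$ are unchanged. The entry $r_5$ drops, unless the graph is linear, $v=e$, and $u$ is the successor of $e$.

In this last situation neither graph is settled, Steps 1 and 2 are unaffected, and the rank is unchanged. A graph declared upper in Step 1 or 2 remains upper. For a graph declared upper in Step 3, this face is the principal one.

*Both vertices are reached.* Then $r_1$ and $r_2$ are unchanged. A merging lowers $r_3$. A contraction preserves $r_3$ and keeps a linear graph linear, so $r_4$ does not increase.

Suppose that $r_4$ is unchanged. Then so is $r_5$. A vertex that a scan has left is incident only to edges between special vertices, and these cannot be contracted. So the scans of the face visit at least the same vertices, and $r_6$ does not increase. By (b), the original graph is not settled, so $r_7$ does not increase either.

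Finally, suppose that the original graph is upper and that $r_6$ is unchanged. It has a reached ordinary vertex, so it was declared upper in Step 1 or 2. If the contracted edge is the one followed last, the face is the principal one. If not, the edge followed last still has an ordinary endpoint, since otherwise the scan would visit one more special vertex. So the face is upper.

This proves the first assertion and (i). Assertion (ii) follows from the same three cases. $\Box$

**4.5. Faces of small graphs.** Let $K^\flat$ be the span of the small graphs that are not lower. Let $K^+$ be the span of

- all upper graphs,
- the lower graphs whose partners are small,
- the settled graphs that lie in $K^\sharp$.

**4.5.1. Lemma.** *We have $K^\circ\subset K^+$. Every face of a graph in $K^\flat$ lies in $K^+$, with the possible exception of the contraction of an edge between two ordinary vertices of a settled graph.*

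**Proof.** The pivot of a lower graph is either a special vertex that is not small, or a root that is not univalent. We first prove the following statement.

> $(*)$ Suppose that in a lower graph all vertices other than the pivot are small, and the pivot has type at most $(2,2)$. If the pivot is the root, suppose also that it has at most one incoming half-edge. Then the partner is small.

In Step 1, the set $E(x)$ contains at most one incoming and at most two outgoing half-edges. So the new vertex $w$ is small, and $x$ becomes small. In Steps 2 and 3, the pivot has exactly two incoming half-edges and at most one outgoing half-edge, and both resulting vertices are small. This proves $(*)$. It follows that $K^\circ\subset K^+$.

Now let $\Gamma$ be a small graph that is not lower. By (a), its root is univalent. Let $\Gamma'$ be a face of $\Gamma$, and let $y$ be the vertex it creates.

*Suppose that $y$ is ordinary.* All special vertices of $\Gamma'$ are small and its root is univalent, so $\Gamma'$ is not lower. If $\Gamma'$ is upper, it lies in $K^+$. If $\Gamma'$ is settled, then $y$ is unreached. The contracted edge then joined two unreached vertices, so $\Gamma$ was settled too. This is the stated exception.

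*Suppose that $y$ is special.* By (1), $\Gamma'\in K^\sharp$. So $\Gamma'\in K^+$ if it is upper or settled.

If $\Gamma'$ is lower, its pivot can only be $y$. When $y$ is the root, it arises from the univalent root of $\Gamma$ in one of two ways. Either the root merges with a small special vertex, or it absorbs a small ordinary vertex along its outgoing edge. In both cases $y$ has at most one incoming half-edge. Hence $(*)$ applies and $\Gamma'\in K^+$. $\Box$

**4.6. Proposition.** *For $K=B$ and for $K=\widehat B/M$, the triple $(K,K^\flat,K^+)$ is tame. In particular, if $\partial x\in K^\circ$, then $x\in K^\circ+\partial K$.*

**Proof.** Apply Lemma 3.2 to the rank. The exceptional faces in Lemma 4.5.1 preserve the rank, by Lemma 4.4.1(ii). Hence $\partial'K^\flat\subset K^+$. It remains to check that the graded pieces are tame.

*Pieces with $r_7=1$.* By Lemma 4.4.1(i), the operator $\partial_0$ sends an upper graph to its principal face, with coefficient $\pm1$, plus upper graphs. Modulo $\partial_0$-boundaries, any element $x$ is therefore a combination of upper graphs.

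The lower part of $\partial_0x$ is then the corresponding combination of principal faces, and distinct upper graphs have distinct principal faces. If $\partial_0x\in K^+$, all these lower graphs have small partners. Thus $x\in K^\flat$.

*Pieces with $r_7=0$.* Fix the reached path, including the positions of its vertices in the list and its final leg, if it has one. By (b), it is a small connected component. Its vertices cut the list of the other special vertices into segments, some of which may be empty.

The only constraints on the segments concern the last one, when it is nonempty:

- in a linear graph, its first vertex has an outgoing half-edge;
- in $\widehat B/M$, its last vertex has an incoming half-edge.

By Lemma 4.4.1(ii), the differential $\partial_0$ contracts edges between ordinary vertices and merges neighbours within a segment. Cutting at the unreached special vertices identifies the piece with a sum of finite-group coinvariants of complexes
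$$\mathcal W(A)\otimes\bigotimes_j C^{a_jb_j}(A_j),\qquad A=\bigsqcup_jA_j .$$
Under this identification, $K^\flat$ corresponds to $\mathcal W^\circ\otimes F_0$ and $K^+$ to $\mathcal W^\circ\otimes F_1$.

As in §4.2, every component of a graph in $\mathcal W(A)$ has a leg. If ordinary vertices occur, then the reached path and the set $A$ each account for at least one half-edge at a special vertex. So the ordinary weight is at most $\Omega-2$. The piece is tame by $\mathcal H(\Omega-2)$, Proposition 3.4.1 and Lemma 3.3. $\Box$

**4.7. Proof of Theorem 2.3 for graphs with legs.** Assume $\mathcal H(\omega-1)$, and let $W=W_\omega(m,n)$ with $m+n\ge1$. Reversing all edges preserves smallness and commutes with $\partial$ up to an overall sign. So we may suppose that $n\ge1$.

Choose an input leg, and let $S$ consist of the other legs. Put $\Omega=\omega+1$, so that the standing assumption holds. Turning the free end of the chosen leg into a univalent root identifies $W$ with $B/B'$, and also with a graded subspace of $B$.

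For $x\in W$, write
$$\partial_Bx=\partial_Wx+\theta x .$$
Here $\theta x\in B'$ is obtained by contracting the edge at the root.

Suppose that $\partial_Wx$ is small. By (1),
$$\partial_B\theta x=-\theta\,\partial_Wx\in (B')^\sharp .$$
Lemma 4.2 gives $\theta x=c+\partial_Bb$ with $c$ small and $b\in B'$. Therefore
$$\partial_B(x-b)=\partial_Wx+c$$
is small. By Proposition 4.6, $x-b\in B^\circ+\partial B$. Projecting to $B/B'$, we get $x\in W^\circ+\partial W$.

This proves $\mathcal H(\omega)$. By induction, $\mathcal H(\omega)$ holds for all $\omega$.

**4.8. Proof of Theorem 2.3 for graphs without legs.** Let $W=W_\omega(0,0)$, and take $S=\varnothing$ and $\Omega=\omega+2$. The complex $M$ consists of connected graphs with one special vertex, which has both an incoming and an outgoing half-edge. Define maps
$$W\xrightarrow{\ s\ }M\xrightarrow{\ q\ }W$$
as follows.

The map $s$ sums over all ways of declaring one vertex $v$ special, with the weight of $v$ as coefficient. The map $q$ declares the special vertex ordinary if it is at least trivalent, and sends the graph to zero if it is bivalent. In the odd convention, the vertex in question is taken to be the last in the ordering.

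The map $s$ commutes with $\partial$ because weights add under contraction. The map $q$ commutes with $\partial$ because the two contractions at a bivalent special vertex cancel after $q$ is applied. Also
$$qs=\omega\cdot\mathrm{id}.$$

Let $x\in W$ with $\partial x$ small. Then $\partial s(x)=s(\partial x)\in\widehat B^\sharp$. By Lemma 4.2,
$$s(x)=c+\partial Y,\qquad c\in\widehat B^\circ,\quad Y\in\widehat B .$$
Modulo $M$ we have $\partial Y=-c$, which is small. Proposition 4.6 for $\widehat B/M$ gives
$$Y=Y^\circ+\partial Z+Y_1,$$
where $Y_1\in M$ and $Y^\circ$ is a combination of small graphs with $N\ge2$. Hence
$$s(x)-\partial Y_1=c+\partial Y^\circ .$$

The left side lies in $M$. On the right side, the terms with $N=1$ are either small or obtained from a small graph by merging its two special vertices. In each of them the ordinary vertices are small and the special vertex has type at most $(2,2)$.

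Applying $q$ gives
$$\omega x-\partial q(Y_1)\in W^\circ .$$
Since $\omega\neq0$ in $\mathbb K$, this proves Theorem 2.3, and with it the Main Theorem. $\Box$

## §5. Deformation quantization via quadratic Poisson structures

**5.1. Reminder.** The dg free prop $\mathsf{DefQ}^\hbar$ is defined in [Me1, §2.9]. A generator carries a label $a\ge1$, the order in $\hbar$. It has symmetric inputs and $k\ge0$ nonempty bunches of outputs, and its degree is $2-k$.

Its differential has a linear part, which comes from the Hochschild differential $d_H$. It also has a quadratic part, which comes from the Gerstenhaber bracket and splits $a$ into two positive summands.

Let $\mathsf R$ be $\mathsf{Lie}^1\mathsf B_\infty^\circlearrowright$ or $\mathsf{Quad}^\circlearrowright$. Let $\mathsf R_a$ be the span of the graphs of weight $a$ in which every component has a vertex. Such a graph has at most $3a$ legs. A morphism $\mathsf{DefQ}^\hbar\to\mathsf R$ is *homogeneous* if it sends the generators with label $a$ to $\mathsf R_a$.

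Let $\mathcal D_a(\mathsf R)$ be the finite-dimensional space of equivariant linear maps from these generators to $\mathsf R_a$. The product
$$\mathcal D(\mathsf R)=\prod_{a\ge1}\mathcal D_a(\mathsf R)$$
is a pronilpotent dg Lie algebra, with the Gerstenhaber bracket and the differential $\delta+d_H$. Its Maurer–Cartan elements are exactly the homogeneous morphisms. Gauge equivalence of morphisms refers to this Lie algebra.

A *universal quantization* with values in $\mathsf R$ is a homogeneous morphism whose one-vertex part is the Hochschild–Kostant–Rosenberg map. That is, a generator with $k$ one-element bunches, $n$ inputs and label $k+n-2$ contributes the corolla $\gamma_{k,n}$, in the standard normalization, whenever this corolla exists. No other generator contributes a one-vertex graph. This is the quasi-classical limit condition of [Me1, Theorem 5.2].

**5.2. Theorem.** *Composition with $p$ is a surjection from homogeneous morphisms $\mathsf{DefQ}^\hbar\to\mathsf{Lie}^1\mathsf B^\circlearrowright_\infty$ to homogeneous morphisms $\mathsf{DefQ}^\hbar\to\mathsf{Quad}^\circlearrowright$. It induces a bijection on gauge equivalence classes. Every lift of a universal quantization is a universal quantization.*

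**Proof.** Filter $\mathcal D_a$ by the number $k$ of bunches, so that only $\delta$ survives in the associated graded complex. By the Main Theorem, the surjection
$$\mathcal D_a(\mathsf{Lie}^1\mathsf B^\circlearrowright_\infty)\longrightarrow\mathcal D_a(\mathsf{Quad}^\circlearrowright)$$
is a quasi-isomorphism. So its kernel is acyclic.

*Existence of lifts.* Suppose that a Maurer–Cartan element has been lifted in all weights below $a$. Lift its component of weight $a$ arbitrarily. The error in the Maurer–Cartan equation in weight $a$ is a cocycle in the kernel. It is therefore a coboundary in the kernel, and we correct the lift accordingly. Induction on $a$ gives surjectivity.

*Gauge classes.* The Goldman–Millson theorem [GM, DR] says that a morphism of pronilpotent weight-graded dg Lie algebras which is a quasi-isomorphism in each weight induces a bijection on gauge classes of Maurer–Cartan elements. It applies directly.

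*The quasi-classical limit.* Let $F$ be a lift of a universal quantization. Consider a one-vertex graph occurring in the image of a generator with $k$ bunches. By degree, its vertex has exactly $k$ outputs. The graph has at least $k$ output legs, so it has no loop and every bunch has one element. Thus the one-vertex part of $F$ is the Hochschild–Kostant–Rosenberg map multiplied, in type $(k,n)$, by a scalar $c_{k,n}$. By hypothesis, $c_{1,2}=c_{2,1}=1$.

For every finite-dimensional graded space $V$, the morphism $F$ gives an $L_\infty$-morphism from the Lie algebra of polyvector fields of ordinary types on $V$ to the Hochschild complex. Its linear term induces a morphism of Lie algebras on cohomology.

For suitable $V$, the bracket of type $(k,n)$ with type $(1,2)$ is nonzero, and so is its bracket with type $(2,1)$. Therefore
$$c_{k,n+1}=c_{k,n}\,c_{1,2},\qquad c_{k+1,n}=c_{k,n}\,c_{2,1}.$$
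It follows that all $c_{k,n}$ equal $1$. $\Box$

This proves the Corollary of §1.

**5.3. Remark.** The lift in Theorem 5.2 takes values in $\mathsf{Lie}^1\mathsf B_\infty^\circlearrowright$ itself. It therefore quantizes Poisson structures without any of the additional fields of [Me1, §4.6]. The condition of vanishing at the origin can be removed by adjoining a central coordinate, as in [Me1, Remark 2.6.5].

The theorem reduces the quantization problem to the quadratic case. We do not give a new construction in that case, where existence follows from [Ko1].

**5.4. Example.** The cohomology class with three wheels in [Me1, §4.2.4] is a sum of three graphs. Two of them contain a vertex of type $(1,3)$ or $(3,1)$ and are killed by $p$.

The remaining graph is the directed path $\nu\to\pi\to\xi$ with a loop at each vertex. By the Main Theorem it represents a nonzero class in $\mathsf{Quad}^\circlearrowright$. On a quadratic dg Poisson structure, this class applies the linear map $\operatorname{div}\pi$ to the vector $\operatorname{div}\nu$ and pairs the result with the covector $\operatorname{div}\xi$. It vanishes when $\pi=0$, which is why Lie 1-bialgebras do not detect it.
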